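# Order parameter flow, trapping and basins of attraction of the Gibbs sampler in heavily loaded CDMA

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous analysis of the Gibbs sampler for code-division multiple access (CDMA) detection with binary spreading codes, when the number $\alpha$ of chips per user is small. We derive a closed equation for the energy, with relative error $O(1/\log(1/\alpha))$, and show that at low temperature the sampler stalls above the equilibrium energy. We locate the boundary of the good basin of attraction, with its exact leading constant. We also prove that the random initial state and the conventional demodulator both lie outside that basin over a wide range of temperatures. The statements on stalling and basins hold for times exponential in the number of users.

## 1. Introduction

In CDMA, $N$ users transmit over the same $p=\alpha N$ chips, and the receiver has to separate their bits. Tanaka [1] showed by the replica method that a good and a poor solution of this problem coexist when the load $1/\alpha$ is high and the noise is weak. Which of them a local search finds is a dynamical question.

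Hatchett and Okada [2] studied this question for the Gibbs sampler. They used dynamical replica theory [3], which closes the equations for a few order parameters by assuming that all microstates with the same order parameters are equally likely. In their approximation the random initial state (RIS) and the conventional demodulator (CD) both flow to the poor solution, and the good basin is small. The error of the approximation was not controlled, and their simulations departed from it at low energy.

Exact descriptions of related dynamics come from generating functionals and dynamical mean-field theory [4, 5], in several cases with proofs [6]. They involve two-time kernels and concern times that stay bounded as $N\to\infty$. Convergence of Monte Carlo detectors is studied in [7]. Exponential lower bounds for Markov chains in inference usually rest on a free energy barrier and need a specially chosen initial state [8]; see [9] for a recent discussion of this restriction. An important exception is the quasi-polynomial bound for planted clique from the empty initial state [10]. We know of no long-time result for CDMA from either of the initial states of [2].

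Here we prove such results at heavy load. Write $L=\log(1/\alpha)$, let $v$ be the squared residual per chip, $s$ the noise variance and $\beta$ the inverse temperature.

1. For every $\beta\ge3L/\alpha$, the energy started from the RIS obeys an explicit closed equation until $v$ reaches about $\alpha/2L$ (Theorem 1). A proved bound replaces the equipartition assumption.
2. When $\beta$ is a large fixed multiple of $L/\alpha$, $v$ then stays of order $\alpha/L$ for exponentially long, well above $1/\beta$. At the Nishimori temperature the sampler therefore reaches neither equilibrium solution (Theorem 2).
3. For a fraction $\delta$ of random initial errors, the boundary of the good basin is $4\delta+s\sim\alpha/2L$ (Theorem 3).
4. From both the RIS and the CD, the overlap with the signal stays small for exponentially long, for $\beta$ from $1/\alpha$ up to order $\alpha^{-2}$. This holds even without noise (Theorem 4).
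5. If the noise level is unknown and is integrated out, the sampler for the resulting posterior fails from the RIS for every $\alpha\le0.29$ (Theorem 5).

Several ideas come from earlier work. A threshold energy above equilibrium, and the glassiness of hard inference problems, are physical predictions of [11]. The scale $\alpha/\log(1/\alpha)$ is known from the solution geometry of the symmetric binary perceptron [12], and first-moment barriers for binary regression appear in [13]. Our comparison measure is a multicanonical weight, used in the spirit of the relative entropy method [14]. Section 5 draws on trapping in gapped states [15] and on stepwise first-moment constructions [16].

## 2. Model definitions and evolution equation for the energy

The codes $\eta_1,\dots,\eta_N$ are independent and uniform on $\{\pm1\}^p$. Let $A$ be the matrix with columns $a_i=\eta_i/\sqrt N$, so that $|a_i|^2=\alpha$. The received signal is
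$$y=A\sigma^0+\sqrt s\,\zeta ,$$
where $\sigma^0$ is uniform on $\{\pm1\}^N$, $\zeta$ is standard Gaussian and $s=1/\beta_s\in[0,1]$. We condition on $\sigma^0$ except when discussing the posterior. Define
$$r(\sigma)=y-A\sigma,\qquad H=\tfrac12|r|^2,\qquad v=|r|^2/p,\qquad M=\tfrac1N\sum_i\sigma_i\sigma_i^0 .$$
The energy called $E-F$ in [2] equals $\alpha(v-1-s)/2+o(1)$.

The flip $F_i$ of spin $i$ changes $H$ by $\Delta_i$ and occurs at rate $w(\Delta_i)$, where
$$\Delta_i=2\alpha+2\sigma_i\,a_i\!\cdot r,\qquad w(\Delta)=(1+e^{\beta\Delta})^{-1}.$$
This is the dynamics of [2], with time measured in updates per spin. The RIS is uniform on $\{\pm1\}^N$, and the CD is $\operatorname{sgn}(A^Ty)$.

Except in section 6.3, $\alpha$ is fixed and sufficiently small, and then $N\to\infty$. The symbols $C,c$ denote positive absolute constants. "With high probability" (whp) refers jointly to the disorder and the dynamics. A time horizon $e^{\gamma N}$ always has some $\gamma>0$ that may depend on all fixed parameters. We omit integer parts.

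### 2.1. The disorder

Whp $\|A\|\le2$, $|y|^2/p=1+s+o(1)$ and $\max_\mu|y_\mu|\le\log N$.

Let $A_D$ consist of the columns in $D$. For fixed $D$, we have $\|A_D^TA_D/\alpha-I\|\le C(x+x^2)$ with $x=(\sqrt{|D|}+t)/\sqrt p$, except with probability $2e^{-t^2}$ [17, Theorem 4.6.1]. A union bound gives, for each fixed $\delta$, whp
$$\max_{|D|\le\delta N}\|A_D^TA_D/\alpha-I\|\le C(x+x^2),\qquad x^2=\delta\log(e/\delta)/\alpha. \tag{1}$$
Statements made for given disorder are understood to hold on these events.

Let $P$ be the uniform law on $\{\pm1\}^p$, and let $P_\sigma$ be the empirical law of the vectors $\sigma_i\eta_i$. Fix $\sigma$ and a class of sets of VC dimension $O(p)$. The supremum of $|P_\sigma-P|$ over the class has mean at most $C\sqrt\alpha$ [17, Theorem 8.3.23]. By bounded differences, it exceeds its mean by $t$ with probability at most $e^{-2Nt^2}$. With $\Gamma$ ranging over half-spaces, this gives
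$$\vartheta(\sigma):=\alpha^{-1/2}\sup_\Gamma|P_\sigma(\Gamma)-P(\Gamma)|,\qquad \mathbb E\,e^{p\vartheta^2/2}\le e^{Cp}. \tag{2}$$

We also use the relative deviation inequalities [18, Theorem 5.1]. They bound the probability that $|P_\sigma-P|>x\sqrt{\max(P_\sigma,P)}$ on some half-space by $8(2eN/(p+1))^{p+1}e^{-Nx^2/4}$. Taking $x^2=16\alpha L$ shows that, except with probability $8e^{-2pL}$,
$$|P_\sigma(\Gamma)-P(\Gamma)|\le4\sqrt{\alpha L\,P(\Gamma)}+16\alpha L\quad\text{for all }\Gamma. \tag{3}$$

We call $\sigma$ *regular* if (3) holds with $20$ in place of $16$. We call it *flat* if $\max_\mu|r_\mu|\le N^{1/3}$. Appendix A shows that, from an initial state independent of $(A,\zeta)$, whp all states visited up to time $1$ are flat.

### 2.2. The dynamics

The bound on $\|A\|$ gives $\sum_i\Delta_i^2\le CN$ at every state. Thus $v$ has jumps of size $O(N^{-1/2})$, and its martingale part has variance $O(1/N)$ on bounded time intervals. Taylor's formula and Doob's inequality give, for smooth $G$, whp uniformly on such intervals,
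$$G(v(t))=G(v(0))+\int_0^tG'(v)\,V_N\,dt'+o(1),\qquad V_N=\frac2p\sum_i\Delta_iw(\Delta_i). \tag{4}$$
Similarly, any count of spin updates differs from its integrated rate by $o(N)$.

For long times we use two standard bounds. Let $\tau$ be a stopping time and $\mathcal E$ an event determined by time $\tau$. Suppose that, given the disorder, $\mathbb P(\sigma(\tau)=\sigma,\mathcal E)\le Ke^{-\beta H(\sigma)}$ for all $\sigma$. Then every set $\mathcal S$ of states satisfies
$$\mathbb P\big(\mathcal E,\ \mathcal S\text{ is visited during }[\tau,\tau+T]\big)\le(1+NT)\,K\sum_{\sigma\in\mathcal S}e^{-\beta H(\sigma)} . \tag{5}$$
Indeed, domination by an invariant measure persists in time. By detailed balance, the flux into $\sigma$ is then at most $NKe^{-\beta H(\sigma)}$.

Next, suppose that a count moves by $\pm1$ at total rate at most $N$. Suppose also that between $j$ and $2j$ it moves down at least twice as fast as up. Two raised to the count is a supermartingale there, so
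$$\mathbb P(\text{the count crosses from }j\text{ to }2j\text{ within time }T)\le(1+NT)\,2^{1-j}. \tag{6}$$

## 3. Derivation of the force term

Let $\beta\ge3L/\alpha$. Consider a regular flat state with $v_1\le v\le4$, where
$$v_1=\frac{\alpha}{2L-8\log L}.$$
Put
$$z=\sqrt{\alpha/v},\qquad Q=e^{-z^2/2},\qquad b=2\beta\alpha/z .$$
Then $z^2\le2L$, $Q\ge\alpha L^4$ and $b\ge3\max(z,1)$.

Write $g_i=\sigma_i\eta_i\cdot r/|r|$ and $x_i=z+g_i$. We have
$$\Delta_i=2\alpha x_i/z,\qquad \beta\Delta_i=bx_i,\qquad \Delta_i/v=2zx_i .$$
Let $\phi$ and $\Phi$ be the standard Gaussian density and distribution function, and let $\Phi_\sigma$ be the empirical distribution function of the $g_i$. Flatness allows us to apply the Berry–Esseen theorem to $P$. Together with regularity and the bound $\Phi(x-z)\le Qe^{zx}$, this gives
$$|\Phi_\sigma(x-z)-\Phi(x-z)|\le4\sqrt{\alpha L\min(1,Qe^{zx})}+21\alpha L . \tag{7}$$

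With $W(x)=(1+e^{bx})^{-1}$, we need the averages of
$$f_1(x)=xW(x),\qquad f_2(x)=W(-x)e^{-2zx}-W(x).$$
Write $\langle f\rangle_\sigma=N^{-1}\sum_if(x_i)$ and $\langle f\rangle=\int f(x)\phi(x-z)\,dx$. Since $\phi(x+z)=e^{-2zx}\phi(x-z)$,
$$\langle f_2\rangle=0,\qquad \langle f_1\rangle=-\int_0^\infty x\,\phi(x+z)W(-x)\big[1-e^{-(b-2z)x}\big]dx .$$
Hence $-\langle f_1\rangle$ lies between two constant multiples of $Q/(1+z)^2$. For the lower bound, restrict the integral to $1\le(1+z)x\le2$.

The Gaussian counterpart of $V_N=(4/z)\langle f_1\rangle_\sigma$ is
$$V(v)=\frac4z\langle f_1\rangle=\frac2\alpha\,\mathbb E\!\left[\frac{\Delta}{1+e^{\beta\Delta}}\right],\qquad \Delta\sim\mathcal N(2\alpha,4\alpha v). \tag{8}$$
So $|V|$ is of order $\sqrt{v/\alpha}$ for $v\ge\alpha$, and of order $Q/z^3$ for $v\le\alpha$.

### 3.1. Error in the force

First we truncate the $g_i$ from below at $-2\sqrt L$. By regularity, the set $D$ of affected sites has $|D|\le22\alpha LN$. By (1), $\|A_D\|\le C\sqrt\alpha L$. All these $g_i$ have the same sign, so
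$$\frac1N\sum_{i\in D}|g_i|\le\|A_D\|\sqrt{|D|/N}\le C\alpha L^{3/2}.$$
The corresponding Gaussian tail is smaller.

Now integrate by parts, using (7) and $|f_1'(x)|\le C\min(1,e^{-bx/2})$. We obtain
$$|\langle f_1\rangle_\sigma-\langle f_1\rangle|\le\begin{cases}C\sqrt{\alpha LQ}/z+C\alpha L^{3/2},& z\ge1,\\ C\sqrt\alpha\,L,& z<1.\end{cases}$$
Dividing by $Q/(1+z)^2$ and using $Q\ge\alpha L^4$ gives
$$V_N=\big(1+O(1/L)\big)\,V(v), \tag{9}$$
with an absolute implied constant.

### 3.2. Error in the balance of probability

Differentiation gives $|f_2'(x)|\le2be^{-b|x|/3}+2ze^{-z|x|}$. Therefore $\int|f_2'(x)|e^{z|x|/2}dx\le C$. Integrating by parts against the definition of $\vartheta$, or against (7), yields
$$|\langle f_2\rangle_\sigma|\le C\min\Big\{\sqrt\alpha\,\vartheta(\sigma)+o(1),\ \sqrt{\alpha LQ}\Big\}. \tag{10}$$

## 4. Closure of the order parameter flow

To use (9) we must show that the trajectory from the RIS stays regular. This is the step that dynamical replica theory replaces by an assumption.

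Fix a large absolute constant $K_1$. Let $\mathcal G$ be the set of regular flat states with
$$v_1<v\le4,\qquad \vartheta^2\le K_1^2\log(8/v),$$
and let $\tau$ be the exit time from $\mathcal G$. Initially $v=2+s+o(1)$.

For smooth $g\ge0$, apply (4) with $G'=g/|V|$ and use (9). For $t\le\min(\tau,1)$,
$$\int_0^tg(v)\,dt'=\big(1+O(1/L)\big)\int_{v(t)}^{v(0)}\frac{g(x)}{|V(x)|}\,dx+o(1). \tag{11}$$
The estimates following (8) give $\int_{v_1}^4dx/|V|\le CL^{-5/2}$. Taking $g=1$, we see that whp $\tau\le CL^{-5/2}$ and $v(\tau)\le v(0)+o(1)<4$.

On $\mathcal G$, (10) bounds $\langle f_2\rangle_\sigma$ by $CK_1\sqrt{\alpha\log(8/v)}$ for $v\ge\alpha$, and by $C\sqrt{\alpha LQ}$ for $v<\alpha$. In the second range the ratio of this bound to $|V|$ is at most $Cz^3\sqrt{\alpha L/Q}\le C$. We can therefore choose a smooth majorant $\chi(v)$ of the bound with
$$\int_{v_1}^4\frac{\chi}{|V|}\,dx\le CK_1\alpha\int_0^4\sqrt{\frac{\log(8/x)}x}\,dx+C\alpha\le CK_1\alpha .$$
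By (11), the event
$$\mathcal E=\Big\{v(0)\le4,\ \tau\le1,\ \int_0^\tau\chi(v)\,dt\le CK_1\alpha\Big\}$$
holds whp.

### 4.1. An equipartition bound

We compare the law of the sampler, for given disorder, with
$$\psi(\sigma)=2^{-N}\big(4/v(\sigma)\big)^{p/2}.$$
For $v\ge v_1/2$ we have $\psi(F_i\sigma)/\psi(\sigma)=e^{-\Delta_i/v}(1+O(\Delta_i^2/N))$, where the implied constant may depend on $\alpha$. Also $w(-\Delta)e^{-\Delta/v}\le1$ whenever $\beta v\ge1$. Consequently, on $\mathcal G$,
$$\sum_i\big[\psi(F_i\sigma)w(-\Delta_i)-\psi(\sigma)w(\Delta_i)\big]=\psi(\sigma)\big[N\langle f_2\rangle_\sigma+O(1)\big]\le U(\sigma)\psi(\sigma),$$
where $U=N\chi(v)+\sqrt N$.

Consider
$$q_t(\sigma)=\mathbb E\Big[e^{-\int_0^tU};\ \sigma(t)=\sigma,\ t<\tau\Big].$$
It vanishes outside $\mathcal G$. On $\mathcal G$ it solves the master equation with the additional loss term $-Uq_t$. We have just shown that $\psi$ is a supersolution, and $q_0\le\psi$. The maximum principle gives $q_t\le\psi$ for all $t$.

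The corresponding flux into an exit state $\sigma$ is $\sum_iq_t(F_i\sigma)w(-\Delta_i)\le O(N)\psi(\sigma)$. Exit at time zero with $v\le4$ contributes at most $\psi(\sigma)$. Removing the exponential weight on $\mathcal E$, we find
$$\mathbb P(\sigma(\tau)=\sigma,\ \mathcal E)\le e^{CK_1p}\,\psi(\sigma). \tag{12}$$

### 4.2. Identification of the exit

We now average (12) over the disorder. Exit through loss of flatness is excluded by Appendix A.

At the exit, $v\ge v_1/2$, so $\psi\le2^{-N}e^{pL}$. By (3), exit at an irregular state has probability at most $8e^{CK_1p-pL}+o(1)$.

If $\vartheta^2>K_1^2\log(8/v)$ and $v\le4$, then
$$(4/v)^{p/2}\le e^{p\vartheta^2/4}\le2^{-K_1^2p/4}e^{p\vartheta^2/2}.$$
By (2), exit at such a state has probability at most $e^{CK_1p+Cp}\,2^{-K_1^2p/4}+o(1)$.

Both probabilities vanish if we first take $K_1$ large and then $\alpha$ small. So whp the exit occurs because $v$ reaches $v_1$. We have proved the following.

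**Theorem 1.** *There is an absolute $\alpha_0>0$ such that the following holds for $\alpha\le\alpha_0$, $s\in[0,1]$ and every finite $\beta\ge3L/\alpha$. From the RIS, whp $v$ reaches $v_1$ at a time $\tau\le CL^{-5/2}$, and uniformly for $t\le\tau$,*
$$\int_{v(t)}^{2+s}\frac{dx}{|V(x)|}=\big(1+O(1/L)\big)\,t+o(1).$$
*Moreover, on a high probability event determined by time $\tau$, the law of $\sigma(\tau)$ given the disorder is bounded pointwise by $2^{-N}(C/v_1)^{p/2}$.*

Thus $dv/dt=V(v)$ is exact up to a relative error $O(1/L)$ in the speed. For $\beta\to\infty$ the equation reads
$$\frac{dv}{dt}=-\frac4z\big[\phi(z)-z\Phi(-z)\big],\qquad z=\sqrt{\alpha/v}.$$

## 5. Arrest of the flow

The only zero of $V$ is $v=1/\beta$. We now show that the sampler need not approach it.

### 5.1. Upper bounds on the overlap and the energy

We first record a counting bound. Fix $\sigma$ with $M\le1/2$, a set $S$ with $|S|\le N/8$, and $x>0$. For every function $f\ge0$,
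$$\mathbb E\big[f(r(\sigma),A_S);\ v(\sigma)\le x\big]\le(Cx)^{p/2}\sup_{\rho\in\mathbb R^p}\mathbb Ef(\rho,A_S). \tag{13}$$
To see this, condition on $\zeta$. Then $r(\sigma)$ lies in a fixed translate of $(4/\sqrt N)\mathbb Z^p$, which has at most $(CxN)^{p/2}$ points in the ball $|r|^2\le px$. At least $N/8$ wrong spins lie outside $S$. So, given $A_S$ as well, each lattice point has probability at most $(C/\sqrt N)^p$.

Put $\lambda=\beta v_1\ge3/2$. By Theorem 1, (5) applies with
$$K=2^{-N}(C/v_1)^{p/2}e^{\lambda p/2}. \tag{14}$$
We call $Ke^{-\beta H}$ the *weight* of a state. A set with exponentially small expected weight is whp not visited during $[\tau,e^{\gamma N}]$.

Assume $\lambda\alpha\le1/8$. The states with $M>1/2$ form a fraction at most $e^{-N/8}$ of the cube, so their total weight is exponentially small.

For any other state, (13) bounds the expected weight on the event $(j-1)v_1\le v\le jv_1$ by
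$$2^{-N}(Cj)^{p/2}e^{-(j-2)\lambda p/2}.$$
The sum over $j$ beyond a suitable absolute constant is at most $2^{-N}e^{-p}$. The sum over all $j\ge1$ is at most $2^{-N}e^{C\lambda p}$. Since a fraction at most $2e^{-Nx^2/2}$ of states have $|M|\ge x$, we conclude that whp
$$v(t)\le C\alpha/L,\qquad |M(t)|\le C\alpha\sqrt{\beta/L},\qquad \tau\le t\le e^{\gamma N}. \tag{15}$$
This holds throughout $3L/\alpha\le\beta\le cL/\alpha^2$.

### 5.2. Confinement near a subcube

From here to the end of section 6.1 we take $\beta=BL/\alpha$, with $B$ fixed before $\alpha$ is taken small. Put
$$n=p/L,\qquad u=\frac{Lv}\alpha=\frac{|r|^2}{\alpha n},\qquad X_i=\frac{\sigma_i\,a_i\cdot r}\alpha .$$
Then $\Delta_i=2\alpha(1+X_i)$ and $\beta H=Bpu/2$. If $a_i$ is independent of $r$, then
$$\mathbb E\big[e^{tX_i}\mid r\big]\le e^{t^2u/2L}. \tag{16}$$

Fix $\varepsilon\in(0,1)$, and let $m=\kappa n$ for a small fixed $\kappa$. By (1), we may assume that
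$$\|A_D^TA_D/\alpha-I\|\le C\sqrt\kappa\le\varepsilon/30\qquad\text{for all }|D|\le41m. \tag{17}$$
In particular, flipping at most $40m$ spins changes $\sqrt u$ by at most $18\sqrt\kappa$.

Given a state $\sigma^*$ and a set of sites $S$, let $\mathcal C(S)$ be the subcube of states that agree with $\sigma^*$ outside $S$. Call $\xi\in\mathcal C(S)$ *stiff* if
$$\sum_{i\notin S}\min\big\{1,\ e^{-\beta(\Delta_i(\xi)-\varepsilon\alpha)}\big\}\le2m . \tag{18}$$

For the current state $\sigma$, let $D$ be the set of sites outside $S$ where it differs from $\sigma^*$. Its *projection* $\xi\in\mathcal C(S)$ is obtained by flipping $D$ back. Let $\xi_D$ equal $\xi$ on $D$ and zero elsewhere. Since $r(\sigma)=r(\xi)+2A\xi_D$,
$$\Delta_i(\sigma)=\pm\big(\Delta_i(\xi)+2\alpha e_i\big),\qquad e_i=2\xi_i\big[(A^TA/\alpha-I)\xi_D\big]_i ,$$
with the minus sign exactly when $i\in D$.

Suppose that $\xi$ is stiff and $20m\le|D|\le40m$. By (17), the sum of $e_i^2$ over any $m$ sites is at most $160m(\varepsilon/30)^2<m\varepsilon^2/4$. So fewer than $m$ sites have $|e_i|>\varepsilon/2$.

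It follows from (18) that $|D|$ increases at rate at most $3m$. Also, at most $2m$ sites outside $S$ have $\Delta_i(\xi)\le\varepsilon\alpha$. Hence at least $17m$ sites of $D$ have $\Delta_i(\sigma)\le0$, and $|D|$ decreases at rate at least $8m$. Applying (6) gives the following.

**Confinement.** *Start in $\mathcal C(S)$. Except with probability $(1+NT)2^{1-20m}$, we have $|D|<40m$ up to time $T$, for as long as the projection remains stiff.*

### 5.3. Construction of the subcube

Let $B\ge200$ and set
$$\varepsilon=2/B,\qquad \theta=1-\varepsilon,\qquad u_+=\tfrac12-2\varepsilon,\qquad u_-=\tfrac12-3\varepsilon .$$
Note that $\theta^2/2u_+\ge1+2\varepsilon$. Let $\Lambda$ be an absolute constant, to be chosen below, and put $c_*=e^{-9\Lambda}/3$. Take $\kappa$ so small that (17) holds and $18\sqrt\kappa\le\min(\varepsilon/2,\sqrt{c_*}/4)$. Put $J=\lceil\Lambda/\kappa\varepsilon\rceil$.

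Consider $\sigma^*$ with $u_--\varepsilon\le u(\sigma^*)\le u_-$. Call a site *soft* at a state if $X_i\le-\theta$, or equivalently $\Delta_i\le2\varepsilon\alpha$.

Starting from $S_0=\emptyset$, we grow a set as follows. If some $\xi_j'\in\mathcal C(S_{j-1})$ with $u(\xi'_j)\le u_+$ has a block $I_j$ of $m$ soft sites outside $S_{j-1}$, we set $S_j=S_{j-1}\cup I_j$. Otherwise we halt. Let $u_j$ be the minimum of $u$ on $\mathcal C(S_j)$.

Call $\sigma^*$ *leaky* if some run of this procedure reaches $j=J$ or $u_j\le c_*$. If it is not leaky, the procedure halts at a set $S$ with $u>c_*$ throughout $\mathcal C(S)$. Every state of this subcube with $u\le u_+$ is then stiff. Indeed, fewer than $m$ outside sites are soft, and the rest contribute at most $Ne^{-\beta\varepsilon\alpha}=N\alpha^2\le m$ to (18).

We now show that leaky states are rare. Stop a run at the first index that witnesses leakiness, so that $u_{j-1}>c_*$ at each step. A minimiser on $\mathcal C(S_j)$ arises from some $\xi_j\in\mathcal C(S_{j-1})$ by flipping a set $D\subseteq I_j$. Our choice of $\kappa$ gives $u(\xi_j)\le u_+$ and $u_j\ge u(\xi_j)/2$.

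Put $Y_i=\max(0,-X_i-\theta)$. By (17),
$$u(\xi_j)-u_j=-\frac4n\sum_{i\in D}X_i(\xi_j)-\frac{4|A(\xi_j)_D|^2}{\alpha n}\le\frac4n\sum_{i\in I_j}Y_i(\xi_j).$$
Since $1-x\ge\frac12\log(1/x)$ on $[\frac12,1]$ and $u(\xi_j)\ge u_{j-1}$,
$$\frac{L\theta}{u(\xi_j)}\sum_{i\in I_j}Y_i(\xi_j)\ge\frac{p\theta}4\Big(1-\frac{u_j}{u(\xi_j)}\Big)\ge\frac p9\log\frac{u_{j-1}}{u_j}. \tag{19}$$

Define
$$Z_j=\sum\ \prod_{l=1}^j\prod_{i\in I_l}\mathbf 1\{X_i(\xi_l')\le-\theta\}\,\exp\!\Big(\frac{L\theta\,Y_i(\xi_l)}{u(\xi_l)}\Big).$$
The sum runs over all disjoint blocks $I_l$ of size $m$ and all $\xi_l,\xi_l'\in\mathcal C(S_{l-1})$ with $0<u\le u_+$. By (19), a leaky state satisfies
$$Z_J+e^{-\Lambda p}\sum_{j=1}^JZ_j\ge1. \tag{20}$$

We apply (13) to each term of $Z_j$, replacing $r(\sigma^*)$ by a fixed vector $\rho$. For $\xi\in\mathcal C(S_{l-1})$, the residual $\rho+A(\sigma^*-\xi)$ then depends only on the columns in $S_{l-1}$. Given those columns, the factors with $i\in I_l$ are independent. By (16), each has mean at most
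$$\mathbb P\big(X_i(\xi'_l)\le-\theta\big)+\mathbb E\,e^{L\theta(-X_i(\xi_l)-\theta)/u(\xi_l)}\le2e^{-L\theta^2/2u_+}\le2\alpha^{1+2\varepsilon}.$$
There are at most $(4^JeL/\kappa\alpha)^{jm}$ terms. For small $\alpha$ and $M(\sigma^*)\le1/2$, we obtain
$$\mathbb E\big[Z_j;\ v(\sigma^*)\le v_1\big]\le(Cv_1)^{p/2}\alpha^{\varepsilon jm}=(Cv_1)^{p/2}e^{-\varepsilon\kappa jp}.$$
By (20), $\sigma^*$ is leaky with probability at most $(J+1)(Cv_1)^{p/2}e^{-\Lambda p}$.

For small $\alpha$ we have $Lv_1/\alpha\le\frac12+\varepsilon$. So, by (14), a leaky state has weight at most
$$2^{-N}(C/v_1)^{p/2}e^{5\varepsilon Bp/2}=2^{-N}(C/v_1)^{p/2}e^{5p}.$$
The leaky states with $M\le1/2$ therefore have expected total weight at most $(J+1)e^{(C-\Lambda)p}$, with $C$ independent of $B$. Choose $\Lambda=C+1$. Then whp no leaky state is visited during $[\tau,e^{\gamma N}]$.

Up to time $\tau$ we have $u>u_-$. The jumps of $u$ are $o(1)$, so every later entry into $\{u\le u_-\}$ occurs at a non-leaky state $\sigma^*$ of the band above. Take the subcube constructed from that state.

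While $u\le u_-$ and $|D|\le40m$, the projection has $u\le u_+$ and is stiff. Confinement then keeps $|D|<40m$, and hence $\sqrt u\ge\frac34\sqrt{c_*}$, until $u$ exceeds $u_-$ again. The expected number of entries in time $T$ is at most $NT$. A union bound over them, together with (15), proves the following.

**Theorem 2.** *There are absolute constants $c,C>0$ with the following property. Let $B\ge200$, $\alpha\le\alpha_0(B)$, $\beta=BL/\alpha$ and $s\in[0,1]$. From the RIS, whp*
$$c\,\frac\alpha L\le v(t)\le C\,\frac\alpha L\quad\text{and}\quad|M(t)|\le C\sqrt{B\alpha}\qquad\text{for all }1\le t\le e^{\gamma N}.$$

It matters that $c$ does not depend on $B$. At the Nishimori temperature $\beta=\beta_s$, a posterior sample has the same joint law with $(A,y)$ as $\sigma^0$. It therefore has $v=s+o(1)=\alpha/BL+o(1)$.

For $B>\max(200,1/c)$, the law of the sampler thus stays at total variation distance $1-o(1)$ from the posterior for exponentially long. Both of Tanaka's solutions have $v=s$ at this temperature, so the sampler approaches neither. A discrepancy of this kind at low energy was seen in the simulations of [2].

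## 6. Phase coexistence and basins of attraction

### 6.1. The boundary of the good basin

Let $B\ge3$ and $s=s_0\alpha/L$. Start from $\sigma^0$ with the spins in a set $S$ reversed, where $|S|=kn$ and $S$ is independent of $(A,\zeta)$. Here $k>0$ and $s_0\ge0$ are fixed. Initially $u=\hat u+o(1)$, where $\hat u=4k+s_0$.

**The case $\hat u<1/2$.** Choose $\varepsilon>0$ with $\hat u+3\varepsilon\le1/2$, take $\kappa$ small, and let $\sigma^*=\sigma^0$. Because $S$ is a single fixed set, whp
$$\|A_S^TA_S/\alpha-I\|=O(L^{-1/2}),\qquad \sum_{i\in S}\big(\sqrt s\,a_i\!\cdot\zeta/\alpha\big)^2=O(n/L). \tag{21}$$
The implied constants here depend on $k$ and $s_0$. Expanding $|r|^2$ shows that $u\le\hat u+\varepsilon$ throughout $\mathcal C(S)$.

For $\xi\in\mathcal C(S)$, the residual depends only on $\zeta$ and $A_S$. Given these, the terms of (18) are independent and lie in $[0,1]$. Each is at most $e^{-L(2+2X_i-\varepsilon)}$, so by (16) its mean is at most $\alpha^{2-\varepsilon-2u}\le\alpha^{1+3\varepsilon}$.

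By Chernoff's bound, $\xi$ fails to be stiff with probability at most
$$\big(eN\alpha^{1+3\varepsilon}/2m\big)^{2m}\le e^{-2\varepsilon\kappa p}.$$
There are only $2^{kp/L}$ states in the subcube, so whp all are stiff. By confinement, fewer than $40m$ errors lie outside $S$ up to time $e^{\gamma N}$.

Let $E$ be the current set of errors inside $S$. For $i\in S$ write
$$\sigma_i^0\,a_i\cdot r/\alpha=2\cdot\mathbf 1\{i\in E\}+e_i' .$$
By (21), the noise and the errors in $S$ contribute $O(\sqrt{n/L})$ to the norm of $e'$. The errors outside $S$ contribute at most $2\|A_S\|\|A_D\|\sqrt{|D|}/\alpha\le C\sqrt m$. So all but $Cm$ sites of $S$ have $|e_i'|\le1/4$.

Among those sites, a wrong spin flips at rate at least $1/2$, and a correct spin at rate at most $\alpha^{3B/2}$. Hence, for an absolute $C_1$, $|E|$ increases at rate at most $C_1m$ and decreases at rate at least $(|E|-C_1m)/2$.

Above $5C_1m$ its drift is at most $-|E|/5$. It therefore whp reaches $5C_1m$ in a time depending only on $k$ and $\kappa$. By (6), it then stays below $10C_1m$ for exponentially long.

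**The case $\hat u>1/2$.** Whp $\sigma^0$ satisfies (3), so every state within Hamming distance $2p$ of it is regular. The trajectory is flat up to time $1$. Fix $u'\in(1/2,\hat u)$.

While $u'\le u\le2\hat u$, we have $z^2=L/u$ and $Q\ge\alpha^{1/2u'}$. By (7), the total flip rate $R$ satisfies
$$R\ge\tfrac N2\Phi_\sigma(-z)\ge cNQ/z\ge N\alpha^{1-d}$$
for some $d=d(u')>0$. By (9), the drift of $u$ is negative, and its size is at most $CLQ/\alpha z^3\le CuR/p$.

So whp $u$ stays in this range for the first $\ell=c'p$ flips, where $c'\in(0,1)$ depends only on $\hat u$ and $u'$. These flips take time at most $2\alpha^d$. Let $\tau$ be the time of the last of them.

As long as $R\ge N\alpha^{1-d}$, a flip falls in any prescribed set of at most $\ell$ sites with conditional probability at most $\alpha^d$. Thus whp at most $\ell/4$ flips repeat an earlier site, and at least $\ell/2$ sites are flipped exactly once.

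On these events, reaching a given state at time $\tau$ requires $\ell/2$ flips to fall in the set where that state differs from $\sigma(0)$. This set has at most $\ell$ sites, so the probability is at most $2^\ell\alpha^{d\ell/2}$. Therefore (5) applies with
$$K=2^\ell\alpha^{d\ell/2}e^{Bp\hat u}.$$

Put $c''=dc'/8$. At most $\alpha^{-2c''p}=\alpha^{-d\ell/4}$ states lie within distance $c''p$ of $\sigma^0$. Their total weight is exponentially small when $\alpha$ is small. The two cases give the following.

**Theorem 3.** *Fix $B\ge3$, $s_0\ge0$, $k>0$ and $\kappa'>0$, and take $\alpha$ sufficiently small. Let $\beta=BL/\alpha$ and $s=s_0\alpha/L$. Start with a fraction $k\alpha/L$ of errors, placed independently of the codes and the noise.*

*(a) If $4k+s_0<1/2$, then whp the error rate is at most $\kappa'\alpha/L$ for all $T_0\le t\le e^{\gamma N}$, where $T_0$ does not depend on $\alpha$ or $N$.*

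*(b) If $4k+s_0>1/2$, then whp the error rate is at least $c''\alpha$ for all $1\le t\le e^{\gamma N}$, where $c''>0$ depends only on $4k+s_0$.*

Without noise, the critical initial error rate is $(1+o(1))\,\alpha/(8\log(1/\alpha))$ as $\alpha\to0$. Just above it, the sampler multiplies the number of errors by a factor at least of order $L$.

At the Nishimori temperature $s_0=1/B<1/2$. So a long-lived good state is present in the regime where Theorem 2 shows arrest.

### 6.2. The random initial state and the conventional demodulator

We now allow any $\beta\ge1/\alpha$, and first show that the energy falls quickly from every state. Put $\rho=|r|/\sqrt N$. The drift of $H/N=\rho^2/2$ is
$$\frac1{2N}\sum_i\Delta_i-\frac1{2N}\sum_i\Delta_i\tanh(\beta\Delta_i/2).$$
For the first sum,
$$\frac1N\sum_i\Delta_i=2\alpha+\frac2N\,r\cdot(y-r)\le2\alpha+\frac{|y|^2}{2N}\le4\alpha .$$

For the second, the Paley–Zygmund inequality gives $P(|\eta\cdot x|\ge\frac12)\ge\frac3{16}$ for every unit vector $x$. By section 2.1, whp at least $N/8$ codes satisfy this inequality, simultaneously for all $x$. Taking $x=r/|r|$, these sites have $|\Delta_i|\ge\rho-2\alpha$.

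Hence the drift of $\rho^2/2$ is at most $-c\rho$ whenever $\rho\ge C\alpha$. By (4), from any state with $\rho\le3\delta$, the sampler whp reaches $H\le C\alpha^2N$ within time $C\delta$. It makes at most $C\delta N$ flips on the way.

Fix a small $\delta$, and then take $\alpha$ small. For both initial states there are a time $t_1\le1$ and a process $\tilde\sigma(t)$ with these properties:

- whp, for $t\le t_1$, $\sigma(t)$ is within distance $3\delta N$ of $\tilde\sigma(t)$, and $|M(\tilde\sigma(t))|\le\delta$;
- whp $\rho(t_1)\le3\delta$;
- given the disorder, $\tilde\sigma(t_1)$ takes each value with probability at most $2^{-N}e^{\delta N}$.

For the RIS, take $t_1=0$ and $\tilde\sigma=\sigma(0)$. For the CD, the construction is in Appendix B.

Let $\tau$ be the first time after $t_1$ at which $H\le C\alpha^2N$. Whp $\sigma(\tau)$ lies within distance $C\delta N$ of $\tilde\sigma(t_1)$, and $|M|\le C\delta$ up to time $\tau$. Counting the states in a Hamming ball shows that (5) applies with
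$$K=2^{-N}\exp\big\{CN\big(\delta\log(1/\delta)+\beta\alpha^2\big)\big\}.$$
At most $2^{N+1}e^{-N\varepsilon^2/2}$ states have $|M|\ge\varepsilon$. Choosing $\delta$ small in terms of $\varepsilon$ proves the following.

**Theorem 4.** *Let $\varepsilon\in(0,1)$, $\alpha\le\alpha_0(\varepsilon)$, $s\in[0,1]$ and $1/\alpha\le\beta\le c\varepsilon^2/\alpha^2$. From either the RIS or the CD, whp $|M(t)|\le\varepsilon$ for all $t\le e^{\gamma N}$.*

The theorem includes $s=0$, where the data determine the message. In that case a state with $j\ge1$ errors has zero residual with probability at most $\min(1/2,j^{-1/2})^p$. A union bound shows that whp $\sigma^0$ is the only such state.

### 6.3. Unknown noise level

As observed in [2], the receiver may not know $s$. The Bayesian remedy, used for Gibbs detectors in [19], is to give $s$ a prior density proportional to $s^{-a-1}e^{-a'/s}$, with fixed $a,a'>0$. Integrating out $s$ gives a posterior proportional to
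$$\pi(\sigma)=\big(v(\sigma)+2a'/p\big)^{-p/2-a}.$$
We consider the single-spin Gibbs sampler for $\pi$. Here $\alpha$ need not be small.

Fix a small $\varepsilon>0$. From the RIS, whp $v(0)\le2+s+\varepsilon$. So (5) holds at $\tau=0$, with $\pi$ in place of $e^{-\beta H}$ and
$$K=2^{-N}(2+s+\varepsilon)^{p/2}e^{o(N)} .$$

For a fixed state with at least $N/20$ errors, the $r_\mu$ are independent, with variance at least $s+\frac15$. For each fixed $x>0$, the central limit theorem gives
$$\mathbb P(v\le x)\le e^{p/2}\big(\mathbb Ee^{-r_\mu^2/2x}\big)^p\le\Big(\frac{ex}{s+1/5}\Big)^{p/2}e^{o(N)} .$$
So, for a small fixed $x_0$, whp none of these states has $v<x_0$. Divide $[x_0,2]$ into finitely many intervals of ratio at most $1+\varepsilon$, and use $\pi\le1$ for $v\ge2$. This yields
$$\mathbb E[\pi(\sigma);\ v\ge x_0]\le\Big(\frac{e(1+\varepsilon)}{s+1/5}\Big)^{p/2}e^{o(N)} . \tag{22}$$

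To get below $N/20$ errors, the sampler must visit the shell with exactly $N/20$ errors. This shell has at most $e^{0.1986N}$ states. Also $(2+s)/(s+\frac15)\le10$. The exponential rate of its expected weight is therefore at most
$$0.1986-\log2+\frac\alpha2(1+\log10)+O(\varepsilon).$$
For $\alpha\le0.29$, this is at most $-0.015+O(\varepsilon)$.

Finally, (22) shows that whp the total of $\pi$ over all states with at least $N/20$ errors is at most $2^N(5e)^{p/2}e^{O(\varepsilon N)}$. We compare this with $\pi(\sigma^0)=(s+o(1))^{-p/2-a}$ to obtain the following.

**Theorem 5.** *Let $0<\alpha\le0.29$ and $s\in[0,1]$. From the RIS, whp the Gibbs sampler for the posterior with unknown noise level has error rate above $1/20$ for all $t\le e^{\gamma N}$. If $s<4^{-1/\alpha}/(5e)$, that same posterior whp puts mass $1-o(1)$ on error rates below $1/20$.*

## 7. Conclusions

At heavy load, much of the picture proposed in [2] can be proved without replicas. The energy follows a closed flow, both practical initial states miss the good solution, and the good basin has a sharp boundary for random initial errors. One part of the picture changes. At low temperature the sampler stops short of the poor equilibrium solution, and stays above it in energy for exponentially long.

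The results have the following limits.

- Theorems 1–4 require small $\alpha$, and we have not computed the thresholds. They do not cover the example $\alpha=0.5$, $\beta=17$ of [2].
- Theorem 2 determines the plateau only up to constants, and only from the RIS.
- Our overlap bounds at fixed temperature extend to $\beta$ of order $\alpha^{-2}$ from the CD, and $L/\alpha^2$ from the RIS. They do not reach the Nishimori temperature when $\beta_s$ is exponentially large in $1/\alpha$. Theorem 5 treats that noise range for the sampler that infers the noise level. The corresponding statement at fixed $\beta=\beta_s$ is not proved here.

## Appendix A. Flatness of the residual

Let the initial state be independent of $(A,\zeta)$, and fix a chip $\mu$. Let $\mathbb P'$ be the law under which the dynamics uses $H-r_\mu^2/2$ in place of $H$, with rates $w_i'$. Under $\mathbb P'$, the path is independent of row $\mu$ of $A$ and of $\zeta_\mu$.

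At a fixed state, $r_\mu$ is sub-Gaussian with variance proxy $5$. The path visits on average at most $N+1$ states by time $1$. Hence
$$\mathbb P'\Big(\sup_{t\le1}|r_\mu(t)|>x\Big)\le2(N+1)e^{-x^2/10}. \tag{A.1}$$

Put $j=\lceil1000\beta^2\rceil$ and $R(t)=N^{1/4}e^{jt}$. Let $\tau_\mu$ be the first time at which $|r_\mu|>R(t)$.

Removing the chip changes $\Delta_i$ by at most $2|r_\mu|/\sqrt N+2/N$, and $\log w$ is $\beta$-Lipschitz. So before $\tau_\mu$, for large $N$,
$$(w_i/w_i'-1)^2\le10\beta^2R(t)^2/N .$$

Let $\mathcal L_t$ be the likelihood ratio of the true law to $\mathbb P'$, stopped at $\tau_\mu$. The process $\mathcal L_t^2\exp\{-\int_0^{t\wedge\tau_\mu}\sum_iw_i'(w_i/w_i'-1)^2\}$ is a $\mathbb P'$-martingale. Therefore
$$\mathbb E'\mathcal L_t^2\le\exp\Big(10\beta^2\int_0^tR^2\Big)\le e^{R(t)^2/200}.$$

By Cauchy–Schwarz and (A.1) with $x=R(t)/e$,
$$\mathbb P(t-1/j\le\tau_\mu\le t)^2\le2(N+1)\exp\Big\{R(t)^2\Big(\frac1{200}-\frac1{10e^2}\Big)\Big\}\le e^{-c\sqrt N}.$$
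Sum over $t=1/j,2/j,\dots,1$ and over the $p$ chips. Since $R(1)\le N^{1/3}$ for large $N$, whp every state visited up to time $1$ is flat.

## Appendix B. Evolution from the conventional demodulator

Let $\hat y=y/|y|$, and in this appendix put $g_i=\eta_i\cdot\hat y$. The initial state is $\sigma^c_i=\operatorname{sgn}g_i$, with $\operatorname{sgn}0=1$. We first show that whp
$$A\sigma^c=Y+e,\qquad Y=\sqrt{2N/\pi}\;\hat y,\qquad |e|\le C\alpha^{1/4}\sqrt N. \tag{B.1}$$

For a unit vector $x$, the quantity $x\cdot A\sigma^c/\sqrt N$ is the empirical mean of $(\eta\cdot x)\operatorname{sgn}(\eta\cdot\hat y)$. Clip the first factor at $\pm\alpha^{-1/4}$. Its empirical and true second moments are at most $4$, so clipping changes each mean by at most $4\alpha^{1/4}$.

The clipped mean is a signed integral, over levels up to $\alpha^{-1/4}$, of probabilities of intersections of two half-spaces. Such intersections have VC dimension $O(p)$. By section 2.1, $A\sigma^c/\sqrt N$ is therefore within $C\alpha^{1/4}$ of $\mathbb E_P[\eta\operatorname{sgn}(\eta\cdot\hat y)]$.

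Since $\max_\mu|\hat y_\mu|\to0$, the Berry–Esseen theorem shows that the last vector has coordinates uniformly $o(1)$. Its component along $\hat y$ is $\sqrt{2/\pi}+o(1)$. The $2/\pi$ theorem [20, section 5.4] states that if all degree-one Fourier coefficients of a $\pm1$-valued function have size at most $\epsilon$, their squares sum to at most $2/\pi+O(\epsilon)$. So the component orthogonal to $\hat y$ is $o(1)$, and (B.1) follows.

We realise the dynamics with independent rate-one clocks. When clock $i$ rings, spin $i$ is redrawn with mean $T_i=\tanh\beta h_i$, where $h_i=a_i\cdot r+\alpha\sigma_i$. Let $\tilde\sigma_i(t)$ equal $\sigma_i^c$ before the first ring and $-\sigma_i^c$ afterwards.

Put $t_1=\log2-\delta$. The point probabilities of $\tilde\sigma(t_1)$ are at most $e^{-t_1N}=2^{-N}e^{\delta N}$. Also $M(\tilde\sigma(t))=(2e^{-t}-1)M(\sigma^c)+o(1)$. Applying the half-space bound to $P_{\sigma^0}$ gives $|M(\sigma^c)|\le C\sqrt\alpha$.

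It remains to compare $\sigma$ with $\tilde\sigma$. Define
$$\bar r(t)=y-(2e^{-t}-1)Y=-\nu(t)\sqrt N\,\hat y,\qquad d=r-\bar r .$$
For small $\alpha$, we have $\nu\ge\delta/2$ on $[0,t_1]$ and $\nu(t_1)\le2\delta$. Also $d(0)=-e$.

The drift of $r$ is $y-r-AT$, so the drift of $d$ is $-d-A(T+\sigma^c)+e$. We use the relations
$$a_i\cdot d=h_i-\alpha\sigma_i+\nu g_i,\qquad h_i(T_i+\sigma^c_i)\ge-|h_i|(1-\tanh\beta|h_i|)\ge-1/\beta .$$
The quadratic part of the jumps contributes at most $2\alpha N$. Since $\beta\ge1/\alpha$, the drift of $|d|^2/2$ is at most
$$\frac{|e|^2}4+4\alpha N+\frac N\beta-\nu\sum_i|g_i|(1+\sigma_i^cT_i)\ \le\ C\sqrt\alpha N-\nu\sum_i|g_i|(1+\sigma^c_iT_i).$$
The martingale part has variance $O(N)$. Hence whp
$$\frac{|d(t_1)|^2}2+\int_0^{t_1}\nu\sum_i|g_i|(1+\sigma_i^cT_i)\,dt\le C\sqrt\alpha\,N . \tag{B.2}$$

Spin $i$ is redrawn to the value $\sigma_i^c$ at rate $(1+\sigma_i^cT_i)/2$. By (B.2), whp at most $C\sqrt\alpha N/\delta^2\le\delta N$ such redraws occur at sites with $|g_i|>\delta$. By the half-space bound and Berry–Esseen, at most $2\delta N$ sites have $|g_i|\le\delta$. Every other spin follows $\tilde\sigma$ throughout $[0,t_1]$.

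Finally, (B.2) gives $\rho(t_1)\le\nu(t_1)+C\alpha^{1/4}\le3\delta$. This establishes the three properties used in section 6.2.
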